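\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\title{The largest choice number of $k$-chromatic graphs\\
with $3k$ to $5k$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{const}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\CL}[1]{\left\lceil #1\right\rceil}
\newcommand{\FL}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\hth}{\hat\theta}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Noel, West, Wu, and Zhu proved that a $k$-chromatic graph on $n$ vertices has
choice number at most $\max\{k,\lceil(n+k-1)/3\rceil\}$, which is best possible
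when $n\le3k$ and $n-k$ is even. For all sufficiently large $k$, we determine the
optimal bound for every $n$ with $3k\le n\le5k$. Up to rounding it has four linear
pieces, with slopes $2/27$, $1/4$, $3/64$, and $1/5$. The exact value is given by an
explicit formula with a correction of $0$ or $1$, which depends on the existence of
one covering design.
\end{abstract}

\section{Introduction}

Let $L$ give each vertex $v$ of a graph $G$ a list $L(v)$ of colors. An
\emph{$L$-coloring} is a proper coloring in which each vertex receives a color from
its list. The \emph{choice number} $\ch(G)$ is the least $l$ such that an
$L$-coloring exists whenever all lists have size $l$. Write $f(n,k)$ for the largest
choice number of a $k$-chromatic graph on $n$ vertices. This maximum is attained by
a complete $k$-partite graph. We call the partite sets \emph{parts}, and $K_{m*k}$
denotes the complete multipartite graph with $k$ parts of size $m$.

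Noel, Reed, and Wu~\cite{NRW} proved Ohba's conjecture that $f(n,k)=k$ for
$n\le2k+1$, and Zhu and Zhu~\cite{ZZ} later settled the case $n=2k+2$. For larger
$n$ there is the following bound.

\begin{thm}[Noel, West, Wu, and Zhu~\cite{NWWZ}]\label{old}
$f(n,k)\le\max\left\{k,\CL{\frac{n+k-1}3}\right\}$.
\end{thm}

By results of Kierstead~\cite{K} and Ohba~\cite{O}, equality holds when $n\le3k$ and
$n-k$ is even. Beyond $3k$ vertices, Kierstead, Salmon, and Wang~\cite{KSW} proved
$\ch(K_{4*k})=\CL{(3k-1)/2}$, but this does not bound graphs with larger parts. We
find $f(n,k)$ on the whole range $3k\le n\le5k$ when $k$ is large. Let $C(v,h)$ be
the least number of subsets of size at most $h$, called \emph{blocks}, needed to
cover all pairs in a $v$-set.

\begin{thm}\label{main}
There is a $k_0$ such that the following holds for $k\ge k_0$. Let $m\in\{3,4\}$ and
$mk\le n\le(m+1)k$. Put
\[
a=\FL{\frac{n-mk}{m^2}},\qquad b=\FL{\frac{n-k}m},\qquad N=2k+a-1,\qquad N'=k+b-1.
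\]
Then
\[
f(n,k)=\max\left\{\FL{\frac{(m-1)N}m}+1-\varepsilon,\ \FL{\frac{mN'}{m+1}}+1\right\},
\]
where $\varepsilon=1$ if both $C(N,\CL{N/m})>m^2+m$ and $n-mk<(m^2+1)a$, and
$\varepsilon=0$ otherwise.
\end{thm}

For $m=3$, the covering numbers that decide $\varepsilon$ were found by
Mills~\cite{M}; see~\cite{GS}. To describe the shape of the answer, define $F$ on
$[m,m+1]$ by $F=\max\{\alpha_m,\beta_m\}$, where
\[
\alpha_m(x)=\frac{m-1}m\left(2+\frac{x-m}{m^2}\right),\qquad
\beta_m(x)=\frac{x+m-1}{m+1}.
\]
These lines cross at $\rho_3=66/19$ and $\rho_4=228/49$, where $F(\rho_3)=26/19$ and
$F(\rho_4)=75/49$. Theorem~\ref{main} gives $f(n,k)=kF(n/k)+O(1)$. As $n$ grows from
$3k$ to $5k$, the main term is successively
\[
\frac{2n+30k}{27},\qquad\frac{n+2k}4,\qquad\frac{3n+84k}{64},\qquad\frac{n+3k}5.
\]
When $k$ divides $n$, the balanced graph is extremal, as Noel~\cite{N} conjectured.
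In between, the following unbalanced graphs give the lower bound. Either can be
enlarged to exactly $n$ vertices by adding vertices to a part. The first is a
variant of a construction in~\cite{NWWZ}.

\begin{const}\label{conB}
Split $N'$ colors into $m+1$ nearly equal sets. Take $b$ parts of size $m+1$ whose
lists are the complements of these sets, and $k-b$ singleton parts whose lists contain
all the colors. A coloring would need $k+b>N'$ colors. Hence
$f(n,k)>\FL{mN'/(m+1)}$.
\end{const}

The second construction forces three colors on some parts. This device appears
in~\cite{KSW,NWWZ} and goes back to~\cite{ERT}. We use it on only a few parts.

\begin{const}\label{conA}
Let $h=\CL{N/m}$ and split $N$ colors into $m$ nearly equal sets. Take $k-a$ parts of
size $m$ whose lists are the complements of these sets. In each of $a$ further parts,
let the lists be the complements of blocks covering all pairs of colors. A coloring
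would need $2k+a>N$ colors.

If $C(N,h)\le m^2+m$, this gives $f(n,k)>N-h=\FL{(m-1)N/m}$. The same holds if
$n-mk\ge(m^2+1)a$, since spreading the colors evenly over the projective plane of
order $m$ shows that $C(N,h)\le m^2+m+1$ for large $N$.

In all cases $C(N,h+1)\le m^2+m$, so $f(n,k)\ge N-h$. To see this, write $N=m^2j+i$
with $0\le i<m^2$. Put $j$ colors on each point of the affine plane of order $m$. Put
one more on each of $i$ points in a square grid of side $\min\{m,\CL{i/m}+1\}$; the
grid is large enough because $m\le4$. The lines give the blocks.

If $N\equiv1\pmod m$, the $i$ points can be chosen with at most $\CL{i/m}$ on a line.
Use a grid of that side, except that for $(m,i)=(4,5)$ use the five points of an
ellipse. Therefore
\begin{equation}\label{resid}
\varepsilon=1\quad\text{implies}\quad mh-N\le m-2.
\end{equation}
\end{const}

Our proof passes to limits and gives no value for $k_0$. We have not settled the
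following questions.

\begin{prob}
Does Theorem~\ref{main} hold for small $k$? Does it hold for $m=5$?
\end{prob}

The rest of the paper proves the upper bound. The argument has two steps.

\begin{step}
Show that a list assignment with no coloring resembles Construction~\ref{conB}
or~\ref{conA}, up to $o(k)$ colors and vertices.
\end{step}

\begin{step}
Color every such assignment whose lists have the size given in Theorem~\ref{main}.
\end{step}

Section~\ref{core} defines the resemblance and carries out Step~2. For Step~1,
Section~\ref{prices} uses linear programming duality to put prices on the colors.
Section~\ref{cost} bounds the cost of coloring a single part, and Section~\ref{final}
shows that these bounds force the prices to be nearly uniform.

\section{Preliminary Reductions}

By the Small Pot Lemma~\cite{K,RS}, a graph on $n$ vertices with choice number
greater than $l$ has an uncolorable assignment of lists of size $l$ that uses fewer
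than $n$ colors.

\begin{rem}\label{seq}
Suppose that the upper bound in Theorem~\ref{main} fails for infinitely many $k$. We
obtain a sequence of complete $k$-partite graphs $G$ with list assignments $L$, where
$k\to\infty$, $m$ is fixed, and $n/k\to\rho\in[m,m+1]$. There is no $L$-coloring,
there are fewer than $n$ colors, and every list has size $l$, the claimed value of
$f(n,k)$. Thus $l=F(\rho)k+o(k)$. All asymptotic notation refers to this sequence,
and we pass to subsequences freely.
\end{rem}

A \emph{cover} of a family of lists, or of a part, is a set of colors meeting each of
its lists. An $L$-coloring exists if and only if the parts have pairwise disjoint
covers.

\begin{defn}
The \emph{hole} of a list in a set $U$ of colors is the set of colors of $U$ that the
list omits. A number $\lambda$ is \emph{admissible for $(j,c)$} if every nonempty
finite set $U$ contains a cover of size at most $c$ for any family of at most $j$
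lists whose holes in $U$ all have size less than $|U|/\lambda$.
\end{defn}

Any number larger than an admissible number is admissible. Two colors form a cover
exactly when no hole contains both.

\begin{lem}\label{mills}
For $3\le j\le19$, the following number $\lambda_j$ is admissible for $(j,2)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccc|c}
j&3&4&5&6&7&8&9&10&11&12&13\le j\le19\\\hline
\lambda_j&\frac32&\frac53&\frac95&2&\frac73&\frac{12}5&\frac52&\frac83&\frac{14}5&3&
\frac{7j}{j+15}
\end{array}
\]
\end{lem}

\begin{proof}
For $j\le12$, Mills~\cite{M} proved that $C(v,h)>j$ whenever $v/h>\lambda_j$; see
also~\cite{GS,HHS}.

For $13\le j\le19$ we use a weighting argument; \cite{HHS} has related bounds. Put
$y=1/\lambda_j$, so $1/4<y<1/3$. Suppose that any two colors lie in a common hole.
Choose a probability distribution on $U$ minimizing the largest weight $y'$ of a hole,
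so $y'<y$. Taking a basic solution of this linear program, we may assume that at most
$j$ colors have positive weight. If a color of weight $w$ lies in $d$ holes, then
$1-w\le d(y'-w)$. Thus $d\ge4$, and $d=4$ implies $w\le(4y-1)/3$. Summing the weights
of the holes gives $jy'\ge5-j(4y-1)/3=jy$, a contradiction.
\end{proof}

If $\lambda$ is admissible for $(i,c)$, then it is admissible for
$(\FL{\lambda(i+1)},c+1)$, because some color lies in at most $i$ holes. This is
Sch\"onheim's recursion~\cite{S}. It gives the following admissible numbers, where
$c\ge2$.
\begin{equation}\label{adm}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\lambda&\frac53&2&\frac{12}5&\frac83&3\\\hline
\text{for}&(8,3)&(2^{c+1}-2,c)&(21,3),\ (52,4),\ (127,5)&(29,3)&(39,3)
\end{array}
\end{equation}

For $t\in\{3,4\}$, let $d_t(0)=0$ and
\[
d_t(s)=\begin{cases}
1&\text{if }1\le s<t,\\
3&\text{if }s=t^2+t,\\
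2+\FL{(s-t)/(t^2+1)}&\text{for all other }s\ge t.
\end{cases}
\]
Let $d_5$ agree with $d_4$, except that $d_5(4)=1$. These functions are nondecreasing.

\begin{cor}\label{dt}
For $t\in\{3,4,5\}$ and $s\ge1$, the number $t-\frac1{20}$ is admissible for
$(s,d_t(s))$.
\end{cor}

\begin{proof}
If $s<t$, some color lies in no hole. For the other cases it suffices to consider
$t\in\{3,4\}$. Lemma~\ref{mills} handles $s<t^2+t$. By the recursion, each further
color increases the number of lists handled by at least $t^2+t+1$.
\end{proof}

\section{A Structure That Yields an $L$-Coloring}\label{core}

For $t\in\{3,4,5\}$, put $u=t^2+t$ if $t\le m$ and $u=1$ if $t>m$. Let $\ell_t$ be
the linear function agreeing with $d_t$ at $t$ and $u$. Thus
$\ell_t(s)=2+(s-t)/t^2$ if $t\le m$, and $\ell_t(s)=1+(s-1)/(t-1)$ if $t>m$. From the
definition of $d_t$, there is a constant $\delta_1>0$ such that
\begin{equation}\label{defic}
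\ell_t(s)-d_t(s)\ge\delta_1s\qquad\text{for all positive integers }s\notin\{t,u\}.
\end{equation}

\begin{defn}
Let $t\in\{m,m+1\}$. A set $W_0$ of colors is a \emph{$t$-core} if the following hold.

\smallskip
(P1) $|W_0|=\frac{tl}{t-1}+o(k)=\sum_A\ell_t(|A|)+o(k)$, where $A$ runs over the parts.

(P2) Apart from some \emph{irregular} parts with $o(k)$ vertices in total, every part
has size $t$ or $u$, each of its lists has $o(k)$ colors outside $W_0$, and, if its
size is $t$, its lists have $o(k)$ common colors. These bounds are uniform over the
parts.

(P3) If $t=m$, then $\rho\le\rho_m$. If $t=m+1$, then $\rho\ge\rho_m$.
\end{defn}

In this section we assume that a $t$-core $W_0$ exists and reach a contradiction. Call
the regular parts of size $t$ \emph{standard}. By (P2) and (P3), the proportion of
parts of size $u$ is at most $\frac1{19},\frac{10}{57},\frac2{49},\frac{17}{196}$,
up to $o(1)$, when $(t,u)$ is $(3,12),(4,1),(4,20),(5,1)$, respectively. Hence there
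are more than $0.81k$ standard parts, $1.8k<|W_0|<2.06k$, and the values $d_t(u)$ of
the parts of size $u$ sum to less than $0.18k$.

In a standard part, the \emph{class} of a vertex is the set of colors of $W_0$ that
lie in its hole and in no other hole of the part. The $t$ holes each have size
$|W_0|/t+o(k)$, and together they contain all but $o(k)$ colors of $W_0$. So the
classes have the same two properties. Let $W_1$ be the set of colors that lie in a
class for at least half of the standard parts. Then $|W_0-W_1|=o(k)$. Put
\[
D=\sum_Ad_t(|A|).
\]
By (P1), $D\le|W_1|+o(k)$.

A \emph{start} is a choice of disjoint covers, with $o(k)$ colors in total, for some
of the parts. Its \emph{saving} is the sum of $d_t(|A|)$ over these parts minus the
number of colors of $W_1$ that it uses.

\begin{lem}\label{complete}
A start with saving at least $D-|W_1|$ extends to an $L$-coloring.
\end{lem}

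\begin{proof}
We cover each remaining part $A$ with new colors, at most $d_t(|A|)$ of them in $W_1$.

Begin with the irregular parts, so that only $o(k)$ colors are in use. A vertex whose
list has more than $k/1000$ colors outside $W_0$ takes an unused one of those colors.
The other lists have holes of size at most $|W_0|/t+k/1000+o(k)$ in the unused portion
of $W_1$, so Corollary~\ref{dt} applies to them.

Next take the regular parts of size $u$. A singleton always has an unused color in
$W_1$. If $u>1$, then more than $1.8k$ colors of $W_1$ are unused throughout, and the
holes have size less than $0.69k$. Three colors suffice, since $12/5$ is admissible
for $(21,3)$.

Let $\mathcal S$ be the set of remaining standard parts and $U$ the set of unused
colors in $W_1$. We have $|\mathcal S|>0.8k$, and the hypothesis gives
$|U|\ge2|\mathcal S|$. For $A\in\mathcal S$, the pairs of colors from different
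classes are covers of $A$. They are the bases of a rank-$2$ matroid on $U$, whose rank
function we call $r_A$. By the matroid union theorem~\cite{EF}, these matroids have
disjoint bases if
\[
\sum_{A\in\mathcal S}\bigl(2-r_A(Y)\bigr)\le|U|-|Y|\qquad\text{for all }Y\subseteq U.
\]
If $|Y|>0.75k$, then every $r_A(Y)$ equals $2$. Otherwise it is enough to show
$\sum_Ar_A(Y)\ge|Y|$. If $k/3<|Y|\le0.75k$, then every $r_A(Y)$ is positive. If
$0<|Y|\le k/3$, then any one color of $Y$ has rank $1$ in more than $k/3$ of the
matroids, by the choice of $W_1$. Thus the condition holds.
\end{proof}

\begin{prop}\label{nocore}
There is no $t$-core.
\end{prop}

\begin{proof}
Build a start in two phases. First, while an uncovered standard part has an unused
common color, cover it with that color. Let $z$ be the number of parts covered in this
way. Second, while a vertex $v$ of an uncovered standard part has an unused color
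outside $W_1$ in its list, cover the part with that color and an unused color of $W_1$
from the class of $v$.

Each step increases the saving, so by Lemma~\ref{complete} the process ends after
$o(k)$ steps. Let $W$ consist of $W_1$ and all colors used. The saving is
$z+|W|-|W_1|$. An uncovered standard part has all its lists in $W$ and has at most $z$
common colors. Therefore
\begin{equation}\label{key}
|W|+z<D\qquad\text{and}\qquad tl\le(t-1)|W|+z.
\end{equation}

If $t=m+1$, then $D\le\FL{\sum_A\ell_t(|A|)}=N'+1$. Now \eqref{key} gives
$l\le mN'/(m+1)$, contrary to the choice of $l$.

So $t=m$. In the same way $D\le N+1$ and $l\le(m-1)N/m$. Hence $\varepsilon=1$ and
$l=N-h$, where $h=\CL{N/m}$. The second inequality in \eqref{key} becomes
\[
(m-1)(|W|+z-N)\ge(m-2)z-(mh-N).
\]
By \eqref{resid}, we conclude that $|W|+z=N$ and $D=N+1$. Moreover, either $z=0$, or
$z=1$ and $mh-N=m-2$. By Lemma~\ref{complete}, it now suffices to increase the saving
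by $1$. Some part $B$ has size $m^2+m$, since otherwise
$D\le2k+(n-mk)/(m^2+1)<2k+a$.

\smallskip
\emph{Case 1: Some list in $B$ has a color outside $W$.}
Use that color for its vertex, and treat the other $m^2+m-1$ vertices like an
irregular part in Lemma~\ref{complete}. This takes at most two colors of $W_1$, while
$d_t(|B|)=3$.

\smallskip
\emph{Case 2: Two colors of $W$ not used in the first phase cover $B$.}
Give them to $B$. If one of them lies in $W_1$ and was used in the second phase,
replace it there by another color of the same class. If $i$ of them lie outside $W_1$,
cancel the $i$ covers that used them. We gain $1+i$ and lose $i$.

\smallskip
\emph{Case 3: Neither case applies.}
If $z=0$, the holes of $B$ in $W$ show that $C(N,h)\le m^2+m$, contrary to
$\varepsilon=1$. So $z=1$; let $c$ be the color used in the first phase. The holes of
$B$ in $W$ have size $h-1$. They cover all pairs in $W-\{c\}$, which has $m(h-1)$
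colors. Each color of $W-\{c\}$ thus lies in at least $m+1$ holes. This accounts for
the total size $(m^2+m)(h-1)$ of the holes, so $c$ lies in every list of $B$. Give $c$
to $B$ and cancel the cover that used it. The saving increases by $3-2=1$.
\end{proof}

\section{Prices}\label{prices}

It remains to find a $t$-core. Given nonnegative prices on the colors, the \emph{cost}
of a family of lists is the least total price of a cover. The next lemma uses the dual
of a configuration linear program, as is common in allocation problems~\cite{BS}. As
in~\cite{NWWZ}, the final choice of colors comes from Hall's Theorem. Call a part
\emph{small} if its size is at most $\frac16\log_2k$.

\begin{lem}\label{dual}
There are sublists $L'(v)\subseteq L(v)$ of a common size $l'=l-o(k)$ on the small
parts, and prices with total $l'$, such that the costs $\theta(A)$ of the small parts
under $L'$ satisfy $\sum_A\theta(A)\ge l-o(k)$.
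\end{lem}

\begin{proof}
First cover the parts that are not small. While $o(k)$ colors are in use, some unused
color meets at least a fifth of any given lists. A part of size $s$ thus takes at most
$1+5\ln s$ colors, and the total is $o(k)$. Delete these colors from all lists.

Let $r=\CL{k^{2/3}}$. A \emph{plan} for a small part is a family of disjoint $r$-sets
of colors such that each list of the part contains one of them. The \emph{type} of a
color in a part is the set of vertices of the part whose lists contain it. In each
small part, delete from the lists the $r$ cheapest colors of every type, or all of
them if there are fewer. Whatever the prices, each list loses at most $k^{1/6}r=o(k)$
colors. A minimal cover of the reduced lists uses distinct types. Replacing each of
its colors by the $r$ deleted colors of that type gives a plan, whose total price is
at most $r$ times that of the cover.

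Suppose that plans can be chosen randomly, and independently for the different parts,
so that each color lies in at most $(1-k^{-1/4})r$ plans in expectation. By the
Chernoff bound, some outcome has every color in at most $r$ plans. By Hall's Theorem,
the $r$-sets in these plans have distinct representatives. This gives an $L$-coloring,
which is impossible.

By the minimax theorem, there are therefore prices, not all zero, for which the prices
of the cheapest plans sum to more than $(1-k^{-1/4})r$ times the total price. Reduce
the lists as above for these prices, trim them to a common size, and rescale the
prices.
\end{proof}

Put $\theta(A)=0$ when $A$ is not small. Order the colors by decreasing price, and
identify the $i$th color with the interval $((i-1)/l',i/l']$. Each list is now a set
of measure $1$. The prices form a nonincreasing function $p$ on $(0,\infty)$, zero
beyond the last color, with $\int p=1$. In Section~\ref{cost}, $|X|$ denotes the
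measure of a set $X$ of colors, and $p(X)=\int_Xp$.

Let $\theta_s$ be the largest cost of any $s$ lists, each consisting of $l'$ of the
colors. Then $\theta_1=p(1)$, the sequence $(\theta_s)$ is nondecreasing, and
$\theta(A)\le\theta_s$ for every part $A$ of size $s$.

\section{The Cost of a Part}\label{cost}

\subsection{General Bounds}

Consider a family of nonempty subsets of an $s$-set, with nonnegative costs. A
\emph{fractional partition} is a vector $x\ge0$ with $\sum_{S\ni v}x_S=1$ for each
element $v$. Its cost is $\sum_Sx_S\operatorname{cost}(S)$. Call $x$ \emph{basic} if
the sets in its support have linearly independent incidence vectors. These supports
are the minimal balanced collections of Shapley~\cite{Sh}. The least cost is attained
by a basic $x$.

Given $s$ lists, let each type cost the least price of a color of that type. The
measures of the types form a fractional partition of cost at most $\int p$.

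Let $\gamma_1=1$, let $\gamma_s=2-2/s$ for $2\le s\le6$, and let $\gamma_s=(s+11)/10$
for $s\ge7$. Let $H_s=1+\frac12+\dots+\frac1s$.

\begin{lem}\label{gap}
If an $s$-set has a fractional partition of cost $M$, then it can be covered at cost
at most $\min\{\gamma_s,H_s\}M$. Hence $\theta_s\le\min\{\gamma_s,H_s\}$.
\end{lem}

\begin{proof}
The factor $H_s$ is the greedy bound of Chv\'atal~\cite{C}. For $\gamma_s$, use
induction on $s$. We may assume that $M=1$, that $x$ is basic, and that its support
contains only proper subsets. For $s\le2$, $x$ is integral. Let $s\ge3$ and put
$\mu_S=x_S\operatorname{cost}(S)$. Taking a set $S$ of size $j$ and covering the rest
by induction costs at most
\[
\mu_S/x_S+\gamma_{s-j}(1-\mu_S).
\]
Some $S$ in the support has cost at most $j/s$. Since $\gamma_i\le(i+11)/10$ for all
$i$, this settles $s\ge10$.

Suppose that positive numbers $\omega$ and $R_1,\dots,R_{s-1}$ satisfy
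$\sum_Sx_SR_{|S|}\ge\omega+s$. The support has at most $s$ sets, so one of them, of
size $j$ say, has $x_SR_j\ge\omega\mu_S+1$. By the AM--GM inequality, the cost above
is then at most
\begin{equation}\label{tan}
\frac{R_j\mu_S}{\omega\mu_S+1}+\gamma_{s-j}(1-\mu_S)\le
\gamma_{s-j}+\frac{\bigl(\sqrt{R_j}-\sqrt{\gamma_{s-j}}\bigr)^2}{\omega}.
\end{equation}
Take $R_j=(s-1)j$ and $\omega=s(s-2)$. For $j=s-1$ the right side is $2-2/s$. For
$j\le s-2$ and $s=3,4,\dots,9$, it is at most $1.06$, $1.38$, $1.55$, $1.66$, $1.77$,
$1.85$, $1.94$, respectively. Each of these values is at most $\gamma_s$.
\end{proof}

Let $x^*$ be the fractional partition of a $t$-set that gives weight $1/(t-1)$ to each
subset of size $t-1$. Put $\gamma'_3=1$, $\gamma'_4=7/5$, and $\gamma'_5=11/7$.

\begin{lem}\label{second}
Let $t\in\{3,4,5\}$. If a $t$-set has a basic fractional partition $x\ne x^*$ of cost
$M$, then it can be covered at cost at most $\gamma'_tM$.
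\end{lem}

\begin{proof}
For $t=3$, every basic $x\ne x^*$ is integral.

Let $t=4$. If every element lies in at most two sets of the support, then all positive
weights are $\frac12$ or $1$. The intersection graph of the sets of weight $\frac12$
has at most four edges, so it is $3$-colorable. Discarding its most expensive color
class leaves a cover of cost at most $4M/3$.

Otherwise some element lies in three sets $S_1,S_2,S_3$. By independence, there is
exactly one more set $S_4$, and it consists of the other three elements. The traces of
these elements on $\{S_1,S_2,S_3\}$ are distinct and incomparable, so they are the
three pairs or the three singletons. Pairs give $x^*$. Singletons give the weights
$\frac13,\frac13,\frac13,\frac23$. Choose each cover $\{S_i,S_4\}$ with probability
$\frac27$, and $\{S_1,S_2,S_3\}$ with probability $\frac17$. The expected cost is
$9M/7$.

Let $t=5$. Since $x\ne x^*$, some element lies in all $4$-sets of the support, so
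their total weight is at most $1$. We may therefore apply \eqref{tan} with $\omega=12$
and $(R_1,\dots,R_4)=(4,8,12,13)$. All four resulting values are less than $1.57$.
\end{proof}

\begin{lem}\label{one}
For $s\ge2$, we have $\theta_s\le1+(s-2)(1-\theta_1)$.
\end{lem}

\begin{proof}
Take $s$ lists, which we may assume have cost greater than $p(1)$. Their common colors
then lie in $(0,1]$. Choose a uniformly random point of $(0,1]$. For each list that
misses it, choose a uniformly random point of that list outside $(0,1]$. A list misses
the first point with probability equal to its measure outside $(0,1]$. So the expected
price is at most $\int_0^1p+(s-1)\int_1^\infty p$. Finally,
$\int_1^\infty p\le1-p(1)$.
\end{proof}

\subsection{Expensive Parts of Size 3, 4, or 5}

Fix $t\in\{3,4,5\}$ with $\theta_t>\gamma'_t$. Through Lemma~\ref{five}, divide all
prices by $\theta_t$, so that $\theta_t=1$ and $P=\int p<1/\gamma'_t$. Put
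\[
w_0=\frac t{t-1},\qquad\eta=P-\frac{w_0}2,\qquad
\xi=\int_0^1\Bigl(p-\frac12\Bigr),\qquad\tau=\int_{w_0}^\infty p.
\]

\begin{lem}\label{stab}
We have $p(1)\ge\frac12$ and $\frac{t-2}{t-1}\,\xi+\tau\le\eta$.
\end{lem}

\begin{proof}
Take lists $L_1,\dots,L_t$ of cost $1$. Let $Z$ be the set of their common colors, and
let $X_i$ be the set of colors in every list but $L_i$. Put
$X=Z\cup X_1\cup\dots\cup X_t$, $\nu=|X|-1$, and $E_i=L_i-X$. Then $|E_i|=|X_i|-\nu$,
and no color lies in more than $t-2$ of the sets $E_i$.

We first show that $\nu>0$. By Lemma~\ref{second}, the cheapest basic fractional
partition by types is $x^*$. So the least prices $\pi_i$ in the sets $X_i$ satisfy
$\sum\pi_i\le(t-1)P$. Any two of them sum to at least $1$, which gives
$\pi_i\ge(t-1)(1-P)/(t-2)$. Colors in $Z$ have price at least $1$, and colors in $E_i$
have price at least $1-\pi_i$. Hence
\[
P\ge|Z|+\sum_i|X_i|\,\frac{1+(t-3)\pi_i}{t-2}+(-\nu)\,\frac{t-\sum_i\pi_i}{t-2}.
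\]
Since $P<1/\gamma'_t$, our bounds on the $\pi_i$ show that $1$ and all the displayed
fractions exceed $P$. If $\nu\le0$, then the right side is a convex combination of
these numbers, a contradiction.

Let $q$ be the least price in $X$. Then $q\le p(1)\le P<1$, so we may assume that $q$
is attained in $X_1$. That color and the cheapest color of $L_1$ form a cover. Thus
$1\le2p(1)$.

Choose $X_i'\subseteq X_i$ of measure $|E_i|$, so that $|X_i-X_i'|=\nu$. A color of
$X_i$ forms a cover with any color of $L_i$. Hence, for $i\ge2$,
\begin{gather*}
|Z|\le p(Z),\qquad|E_1|\le p(X_1')+p(E_1),\qquad0\le p(X_1-X_1')-\nu q,\\
|E_i|\le p(X_i')+\int_{E_i}\min\{p,q\},\qquad\nu\le p(X_i-X_i')+\nu q.
\end{gather*}
The left sides sum to $|Z|+\sum|E_i|+(t-1)\nu=1$. Therefore
\[
1\le p(X\cup E_1)+(t-2)\nu q+\sum_{i\ge2}\int_{E_i}\min\{p,q\}.
\]
Write the right side as an integral over price levels $y>0$, and let $Y=\{p>y\}$ and
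$w=|Y|$. A level $y\ge q$ contributes $|Y\cap(X\cup E_1)|\le\min\{w,2\}$. For $y<q$ we
have $X\subseteq Y$, and the contribution is
\[
1+(t-1)\nu+\sum_{i\ge1}|Y\cap E_i|\le\min\{2,\,1+(t-1)(w-1)\}.
\]
In both cases this is at most the contribution of the same level to
$\int_0^1p+(t-1)\int_1^{w_0}p$, so that expression is at least $1$. It follows that
\[
P\ge\frac1{t-1}+\frac{t-2}{t-1}\int_0^1p+\tau=\frac{w_0}2+\frac{t-2}{t-1}\,\xi+\tau.
\qedhere
\]
\end{proof}

In particular,
\begin{equation}\label{pw}
p(w)\le\frac12+\frac\xi w\quad(0<w\le1),\qquad
p(w)\le\frac\tau{w-w_0}\quad(w>w_0).
\end{equation}

\subsection{Larger Parts}

\begin{lem}\label{local}
Let $s>c\ge2$. Suppose that for each $j$ with $c<j\le s$ there is a number
$\lambda\in(1,t)$, admissible for $(j,c)$, such that
\begin{equation}\label{K}
K\ge\frac{(t-1)(s-j+1)(\lambda-1)+c(t-1)^2/(t-2)}{t-\lambda}.
\end{equation}
Then $\theta_s\le c/2+K\eta$.
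\end{lem}

\begin{proof}
Put $\zeta=\frac{c(t-1)}{K(t-2)}$. For each $j$, with its number $\lambda$, put
$w_j=\frac{\lambda-\zeta}{\lambda-1}$. By \eqref{K}, we have $\zeta\le1$ and
$w_j-w_0\ge(s-j+1)/K$.

Order the $s$ lists so that their largest points are $r_1\le\dots\le r_s$. Let $j>c$
be least with $r_j>w_j$, taking $j=s+1$ if there is none. We claim that the first
$j-1$ lists are covered by $c$ colors of price at most $p(\zeta)$. If $j-1=c$, take
the cheapest color of each list. Otherwise, let $U$ be the set of colors meeting
$[\zeta,r_{j-1}]$. Then $|U|>r_{j-1}-\zeta$, and the holes in $U$ have measure at most
$r_{j-1}-1$. Since $r_{j-1}\le w_{j-1}$, admissibility proves the claim.

Each of the other $s-j+1$ lists has a color of price at most $p(w_j)$. By \eqref{pw}
and Lemma~\ref{stab}, the total price is at most $c/2+c\xi/\zeta+K\tau\le c/2+K\eta$.
\end{proof}

\begin{lem}\label{five}
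If $t=4$, then $\theta_5\le1+\frac72\eta$.
\end{lem}

\begin{proof}
Take five lists of cost $1+e$ with $e>0$. Let $\delta\ge0$ be least such that they lie
in $(0,\frac43+\delta]$. Covering four lists at cost at most $1$, and the fifth by the
cheapest color present, shows that $\delta e\le\tau$. Common colors have price greater
than $1$, so their measure is at most $2\xi$. By counting incidences, the colors in at
least four lists have measure at least $g=1-3\delta-2\xi$.

If $g>0$, the cheapest such color and one more color give $1+e\le p(g)+p(1)$. By
\eqref{pw}, $ge\le2\xi$, and this also holds when $g\le0$. Thus
$(1-2\xi)e\le2\xi+3\tau\le3\eta$. Since $2\xi\le3\eta<1/7$, we get $e\le\frac72\eta$.
\end{proof}

Return to the normalization $\int p=1$. Pass to a subsequence on which every
$\theta_s$ converges, say to $\hth_s$. The \emph{$(t,s)$-chord} is the line through
$(t,\hth_t)$ and $(s,\hth_s)$.

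\begin{prop}\label{chord}
Let $t\in\{3,4\}$ and $s\ge t+2$, and suppose that $\beta_t(t)<\hth_t<\gamma_t$. Then
the value of the $(t,s)$-chord at $\rho_t$ is less than $F(\rho_t)$.
\end{prop}

\begin{proof}
Since $\beta_t(t)\ge\gamma'_t$, Lemma~\ref{local} applies. In the limit it gives
$\hth_s/\hth_t\le c/2+K\eta$, where $\eta=1/\hth_t-1/\gamma_t$. Here $0<\eta<1/20$ if
$t=3$, and $0<\eta<1/21$ if $t=4$. The assertion is equivalent to
\begin{equation}\label{goal}
\frac{\hth_s}{\hth_t}<1+(s-t)\Bigl(\frac1{2t^2}+\sigma_t\eta\Bigr),
\qquad\text{where }\sigma_3=\frac{26}9,\quad\sigma_4=\frac{75}{32}.
\end{equation}

For $c=2$, use the numbers $\lambda_j$ in \eqref{K}. For $c=3$, use
$\lambda=\frac53,2,\frac{12}5,\frac83,3$ on the ranges of $j$ beginning at
$4,9,15,22,30$, as \eqref{adm} permits. The largest right sides of \eqref{K} on these
ranges are
\begin{equation}\label{three}
\begin{aligned}
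&s+6,\quad2s-4,\quad\tfrac{14s-136}3&&(t=3,\ s\le20),\\
&\tfrac{12s+45}{14},\quad\tfrac{6s-21}4,\quad\tfrac{42s-453}{16},\quad
\tfrac{30s-549}8,\quad\tfrac{12s-321}2&&(t=4,\ s\le35).
\end{aligned}
\end{equation}

\emph{Case 1: $t=3$ and $s\le9$, or $t=4$ and $s\le14$.}
Take $c=2$. For $t=3$, \eqref{K} holds with $K=4(s-3)$. For $t=4$ and $s\ge7$, it
holds with $K=3(s-4)$. The upper bounds on $\eta$ now give \eqref{goal}. For
$(t,s)=(4,6)$, use $K=45/7$ if $\eta\le1/30$, and otherwise use
$\hth_6/\hth_4\le\frac53(\frac23+\eta)$ from Lemma~\ref{gap}.

\smallskip
\emph{Case 2: The other values with $s<t^2+t$.}
Use both $c=2$ and $c=3$, with the constants $K_2$ and $K_3$ below.
\[
\begin{array}{c|cc|ccccc}
(t,s)&(3,10)&(3,11)&(4,15)&(4,16)&(4,17)&(4,18)&(4,19)\\\hline
K_2&34&58&39&49&64&96&201\\
K_3&16&18&17.25&18.75&20.25&21.75&23.25\\
\text{margin}&0.006&0.008&0.039&0.029&0.022&0.011&0.002
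\end{array}
\]
The bounds $1+K_2\eta$ and $\frac32+K_3\eta$ agree at $\eta=1/(2K_2-2K_3)$. There the
right side of \eqref{goal} exceeds them by at least the stated margin. It also exceeds
the first bound at $\eta=0$, and its slope exceeds $K_3$. So \eqref{goal} holds.

\smallskip
\emph{Case 3: $s\ge t^2+t$.}
Take $c=2+\FL{(s-t)/t^2}$. Since $\eta>0$, it is enough to have $K<\sigma_t(s-t)$. For
$c=3$, each expression in \eqref{three} satisfies this inequality. For $c\ge4$, use
$\lambda=2$ when $j\le2^{c+1}-2$. The right side of \eqref{K} is then at most $2s+2c$
for $t=3$, and at most $(6s+3c)/4$ for $t=4$. Larger $j$ occur only when $t=4$,
$c\le5$, and $s\le67$. For these, $\lambda=12/5$ gives at most
$\frac{21}8(s-30)+\frac{45c}{16}$. Each of these bounds is less than $\sigma_t(s-t)$.
\end{proof}

\section{Finding a Core}\label{final}

\begin{lem}\label{tight}
For some $t\in\{3,4,5\}$, we have $\hth_t=\gamma_t$.
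\end{lem}

\begin{proof}
Let $\phi$ be the least concave function on $[1,\infty)$ with $\phi(s)\ge\hth_s$ for
all $s$. Since $\theta_s\le H_s$, we have $\sup_s|\theta_s-\hth_s|/s\to0$. By
Lemma~\ref{dual} and Jensen's inequality, $\phi(\rho)\ge F(\rho)$. Assuming that the
lemma fails, we show that $\phi<F$ on $[i,i+1]$, first for $i=3$ and then for $i=4$.

The sequence $(\hth_s)$ is nondecreasing and $o(s)$. Hence on $[i,i+1]$ the function
$\phi$ is a $(t,s)$-chord with $t\le i<s$. By Lemma~\ref{gap} and our assumption,
$\hth_s<\beta_i(s)$. If $\hth_t\le\beta_i(t)$, we are done, since $\beta_i(i)<F(i)$.
So let $\hth_t>\beta_i(t)$, which excludes $t=2$. Put $y=1-\hth_1$. If $t=1$, then
$y<1/(i+1)$, and Lemma~\ref{one} gives $\phi(x)\le1+(x-2)y<\beta_i(x)$ on $[i,i+1]$.

Now let $t\ge3$. We have $\phi(i)<F(i)$, either because $t=i$ or by the case $i=3$.
Since also $\hth_s<\beta_i(s)$, it suffices to prove $\phi(\rho_i)<F(\rho_i)$.

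\smallskip
\emph{Case 1: $s\ge i+2$.}
If $t=i$, apply Proposition~\ref{chord}. Otherwise $t=3$ and $i=4$. For $s\ge6$ we
have $(\gamma_s-\frac43)/(s-3)\le\frac7{60}$, so
$\phi(\rho_4)\le\frac43+\frac{81}{49}\cdot\frac7{60}<\frac{75}{49}$.

\smallskip
\emph{Case 2: $s=i+1$ and $\hth_s>\gamma'_s$.}
The first assertion of Lemma~\ref{stab}, applied to $s$, gives $\hth_s\le2(1-y)$.
Lemma~\ref{one} gives $\hth_t\le1+(t-2)y$, so $y>1/s$. At $y=1/s$ these two bounds
equal $\beta_i(s)$ and $\beta_i(t)$. Therefore
\[
\phi(\rho_i)\le F(\rho_i)+
\frac{(s-\rho_i)(t-2)-2(\rho_i-t)}{s-t}\Bigl(y-\frac1s\Bigr).
\]
The numerator is negative for each of $(t,s)=(3,4),(3,5),(4,5)$.

\smallskip
\emph{Case 3: $s=i+1$ and $\hth_s\le\gamma'_s$.}
For $(t,s)=(3,4)$ and $(3,5)$, respectively,
\[
19\,\phi(\rho_3)\le10\cdot\tfrac43+9\cdot\tfrac75<26,\qquad
98\,\phi(\rho_4)\le17\cdot\tfrac43+81\cdot\tfrac{11}7<150.
\]
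For $(t,s)=(4,5)$, we have $49\,\phi(\rho_4)\le17\hth_4+32\cdot\frac{11}7$, which is
less than $75$ if $\hth_4\le1.45$. If $\hth_4>1.45$, then $\eta<0.024$, and
Lemma~\ref{five} gives \eqref{goal} for $(t,s)=(4,5)$.
\end{proof}

The next result contradicts Proposition~\ref{nocore}, and so proves
Theorem~\ref{main}.

\begin{prop}
There is a $t$-core for some $t\in\{m,m+1\}$.
\end{prop}

\begin{proof}
Take $t$ from Lemma~\ref{tight} and put $q=(t-1)/t$. In the normalization of
Lemma~\ref{stab} we have $\eta\to0$, so $\xi,\tau\to0$. Also $p\ge\frac12$ on $(0,1]$,
$p\le\frac12+\xi$ on $(1,w_0]$, and $P\to w_0/2$. In the normalization $\int p=1$, it
follows that $p$ converges in $L^1$ to the function equal to $q$ on $(0,w_0]$ and to
$0$ elsewhere.

Let $W_0$ be the set of colors contained in $(0,w_0]$; it has $l/q+o(k)$ members. With
$o(k)$ exceptions, colors in $W_0$ have price at most $q+o(1)$, and the other colors
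have price $o(1)$.

Fix $\delta$ with $0<\delta\le1/1000$. Call a vertex \emph{loose} if its list has more
than $\delta k$ colors outside $W_0$. A loose vertex has a color of price $o(1)$ in its
$L'$-list. If a part $A$ of bounded size has $s'$ vertices that are not loose, then
Corollary~\ref{dt}, applied to the unexceptional colors of $W_0$, gives
\[
\theta(A)\le q\,d_t(s')+o(1).
\]
If the lists of $A$ have more than $\delta k$ common colors, then
$\theta(A)\le q+o(1)$.

Call a part irregular if its size is neither $t$ nor $u$, if it has a loose vertex, or
if it has size $t$ and more than $\delta k$ common colors. Let $n_\delta$ be the number
of vertices in irregular parts. Note that $d_t(s-1)=d_t(s)-1$ for $s\in\{t,u\}$. For
any fixed $S$, the parts of size greater than $S$ have total cost at most $5kH_S/S$,
so the estimates above may be summed over all parts with error $o(k)$. Take
$\delta_1\le1/20$ in \eqref{defic}. Lemma~\ref{dual} yields
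\[
F(\rho)k-o(k)\le\sum_A\theta(A)\le q\sum_A\ell_t(|A|)-q\delta_1n_\delta+o(k).
\]

The quantity $q\sum_A\ell_t(|A|)$ equals $k\alpha_t(n/k)$ if $t\le m$, and
$k\beta_{t-1}(n/k)$ if $t>m$. On $[m,m+1]$ the relevant line is at most $F$. Hence it
equals $F$ at $\rho$, and $n_\delta=o(k)$. Equality at $\rho$ forces $t\in\{m,m+1\}$
and gives (P1) and (P3). Since $n_\delta=o(k)$ for every fixed $\delta$, letting
$\delta$ tend to $0$ slowly enough gives (P2).
\end{proof}

\end{document}
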